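\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Dat}{\mathcal{D}}
\newcommand{\Eat}{\mathcal{E}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\Zat}{\mathcal{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\ch}{\mathrm{ch}}
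\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Gr}{\mathrm{Gr}_k}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{\textbf{\Large Davydov-Yetter cohomology, class functions\\ and a converse to Ocneanu rigidity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In characteristic zero, the Davydov-Yetter cohomology of a tensor functor out of a fusion category vanishes in positive degrees for all coefficients. We prove the converse. If a finite multitensor category is not semisimple, then every exact faithful tensor functor to another such category has non-zero cohomology in every positive degree, with explicit coefficients. It follows that a finite tensor category is semisimple if and only if none of its finite module categories has a non-trivial infinitesimal deformation. The proof rests on a Larson-Radford theorem for finite tensor categories, which we derive from a structure theorem for class functions.
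\end{abstract}

\noindent\textit{Keywords:} Finite tensor categories, Davydov-Yetter cohomology, Ocneanu rigidity, cointegrals, modified traces.

\tableofcontents

\section{Introduction}

Over an algebraically closed field of characteristic zero, fusion categories and the tensor functors between them cannot be deformed. The cohomological form of this fact, Ocneanu rigidity, is the vanishing of Davydov-Yetter (DY) cohomology \cite{CY,Da,Y} proven in \cite[Sec.~7]{ENO}. Gainutdinov, Haferkamp and Schweigert attached to a tensor functor $F\colon\Cat\to\Dat$ cohomology groups with coefficients in the centralizer $\Zat(F)$, and identified them with the cohomology of a comonad \cite[Thm.~3.11]{GHS}. From this they deduced that
\begin{equation}\label{eq:vanishing}
H^n_{DY}(F,V,W)=0\qquad\text{for all } n>0 \text{ and all } V,W\in\Zat(F),
\end{equation}
provided that $\Cat$ and $\Dat$ are semisimple \cite[Cor.~3.18]{GHS}. The comonad cohomology was recast as a relative Ext in \cite{FGS}. More recently, Faitg, Gainutdinov, Schweigert and Willprecht removed the semisimplicity of the target $\Dat$, and obtained rigidity for all module categories over a fusion category \cite{FGSW}.

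All of these theorems assume that $\Cat$ is semisimple. In positive characteristic this is not necessary for \eqref{eq:vanishing}, which holds for the modular representations of any finite group. In characteristic zero, non-zero cohomology has been computed for several families of Hopf algebras \cite{GHS,FGS}. There are also two classical situations in which \eqref{eq:vanishing} forces semisimplicity. For a fiber functor this is the Larson-Radford theorem that cosemisimple Hopf algebras are semisimple \cite{LR}. For a semisimple target it follows from the semisimplicity of duals of fusion categories \cite{ENO}. Both need an action of $\Cat$ on a semisimple category, and we are not aware of a result that applies to a general finite tensor category.

Our main result, Theorem~\ref{thm:main}, determines exactly when the cohomology of \cite{GHS} vanishes. In characteristic zero, for every exact faithful tensor functor $F\colon\Cat\to\Dat$ between finite multitensor categories,
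\[
\eqref{eq:vanishing}\text{ holds}\quad\Longleftrightarrow\quad \Cat\text{ is semisimple}.
\]
More precisely, there is a canonical object $K\in\Zat(F)$ such that, for non-semisimple $\Cat$,
\[
H^n_{DY}(F,I,K^{\ot n})\neq0\qquad\text{for every } n>0 .
\]
No pivotal structure, braiding or unimodularity is assumed. We also obtain a converse with trivial coefficients to the rigidity theorem of \cite{FGSW}: every non-semisimple $\Cat$ has a finite module category whose mixed associator admits a non-trivial infinitesimal deformation (Corollary~\ref{cor:modules}).

The essential case is the identity functor. Here \eqref{eq:vanishing} says that the tensor unit is a direct summand of the adjoint algebra $A=\int_X X\ot X^*$ in the Drinfeld center. This is the categorical form of being cosemisimple and unimodular, introduced by Shimizu as property CU \cite[Def.~4.13]{Sh3}. Theorem~\ref{thm:LR} shows that it implies semisimplicity. The reason is Theorem~\ref{thm:CF}: for unimodular pivotal $\Cat$, the algebra of class functions $\End_{\Zat(\Cat)}(A)$ is the direct sum of the Grothendieck algebra and a nilpotent left ideal.

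The model for our argument is the use of the regular character of the dual Hopf algebra in \cite{LR}. That character does not exist without a fiber functor, and we replace it by a simple projective object of the center on which open Hopf links compute Frobenius-Perron dimensions. The idea of finding a simple projective object through Hopf links comes from Gainutdinov and Runkel \cite{GR}, who build on Cohen and Westreich \cite{CW}. We use Shimizu's theory of characters and integrals \cite{Sh1,Sh2,Sh3} throughout.

Section~\ref{sec:DY} reduces \eqref{eq:vanishing} to the existence of a normalized cointegral. Section~\ref{sec:CF} treats class functions, and Section~\ref{sec:converse} contains the main theorem. Section~\ref{sec:examples} shows that the assumption on the characteristic is needed, and that no bounded range of degrees detects semisimplicity if one uses only the identity functor with trivial coefficients. We do not decide whether all degrees together detect it in that case.

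\section{Davydov-Yetter cohomology and cointegrals}\label{sec:DY}

In this section we fix notation and reformulate the vanishing condition \eqref{eq:vanishing}. The arguments here are formal.

\subsection{Conventions}

Outside Section~\ref{ssec:charp}, the field $k$ is algebraically closed of characteristic zero. We follow the terminology of \cite{EGNO}. A \emph{finite multitensor category} is a finite abelian $k$-linear rigid monoidal category with bilinear tensor product; this is what \cite{GHS} calls a finite tensor category. We say \emph{finite tensor category} if the unit $I$ is simple. In such categories the projective objects coincide with the injective ones and form a tensor ideal. A \emph{tensor functor} is $k$-linear, exact, faithful and strong monoidal. We treat monoidal categories and functors as strict, and write $1$ for identity morphisms inside tensor products.

The dual $X^*$ comes with $\ev_X\colon X^*\ot X\to I$ and $\coev_X\colon I\to X\ot X^*$. A pivotal structure provides in addition $\widetilde\ev_X\colon X\ot X^*\to I$. The \emph{partial trace} of $g\colon V\ot X\to W\ot X$ is
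\[
\ptr_X(g)=(1\ot\widetilde\ev_X)(g\ot1)(1\ot\coev_X)\colon V\to W .
\]
It satisfies $\ptr_{X\ot Y}=\ptr_X\ptr_Y$, and it is cyclic: $\ptr_X(h(1\ot s))=\ptr_{Y}((1\ot s)h)$ for $s\colon X\to Y$ and $h\colon V\ot Y\to W\ot X$.

\subsection{Cohomology with coefficients}

Let $F\colon\Cat\to\Dat$ be a tensor functor between finite multitensor categories. The \emph{centralizer} $\Zat(F)$ consists of objects $V\in\Dat$ with a half-braiding $\rho^V_X\colon V\ot FX\to FX\ot V$. It is a finite multitensor category, and $\Zat(\id_\Cat)=\Zat(\Cat)$ is the Drinfeld center, with braiding $c_{V,W}=\rho^V_W$. For $V,W\in\Zat(F)$, a DY cochain of degree $n$ is a natural transformation
\[
f_{X_1,\dots,X_n}\colon V\ot FX_1\ot\dots\ot FX_n\to FX_1\ot\dots\ot FX_n\ot W,
\]
and the differential is
\begin{align*}
(\delta f)_{X_0,\dots,X_n}={}&(1\ot f_{X_1,\dots,X_n})(\rho^V_{X_0}\ot1)+\sum_{i=1}^n(-1)^if_{X_0,\dots,X_{i-1}\ot X_i,\dots,X_n}\\
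&+(-1)^{n+1}(1\ot\rho^W_{X_n})(f_{X_0,\dots,X_{n-1}}\ot1).
\end{align*}
The cohomology is denoted by $H^n_{DY}(F,V,W)$. We write $\Cat$ in place of $F=\id_\Cat$, and omit the coefficients if $V=W=I$.

A short exact sequence in $\Zat(F)$ is \emph{allowable} if it splits in $\Dat$. An object $P$ is \emph{relatively projective} if $\Hom(P,?)$ is exact on allowable sequences, and \emph{relatively injective} if $\Hom(?,P)$ is. By \cite[Thm.~3.11]{GHS} and \cite[Thm.~1]{FGS},
\begin{equation}\label{eq:relext}
H^n_{DY}(F,V,W)\cong\Ext^n_{\Zat(F),\Dat}(V,W).
\end{equation}
The right hand side is computed from any resolution of $V$ by relatively projective objects that is spliced from allowable sequences. Allowable sequences give long exact sequences, and $\Ext^1_{\Zat(F),\Dat}$ classifies allowable extensions.

\begin{Lemma}[cf.~\cite{FGS}]\label{lem:ideal}
The relatively projective objects form a two-sided tensor ideal that is closed under direct summands and duals. They coincide with the relatively injective objects.
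\end{Lemma}
\begin{proof}
We have $\Hom(P\ot V,?)\cong\Hom(P,?\ot V^*)$, and tensoring preserves allowable sequences. The same holds on the other side, so we get an ideal. It is closed under duals, because $P^*$ is a direct summand of $P^*\ot P\ot P^*$, and similarly for ${}^*P$. Duality preserves allowable sequences, so it exchanges relatively projective and relatively injective objects.
\end{proof}

\subsection{The adjoint algebra}

We recall the following from \cite[Sec.~3]{Sh1}. The \emph{adjoint algebra} $A=\int_{X\in\Cat}X\ot X^*$ comes with a natural action $a_X\colon A\ot X\to X$, and for all $V,W\in\Cat$ the map
\begin{equation}\label{eq:universal}
\Hom_\Cat(V,W\ot A)\to\Nat(V\ot ?,W\ot ?),\qquad h\mapsto(1\ot a_?)(h\ot1)
\end{equation}
is bijective. Its unit $u$, product $m$ and half-braiding $\sigma$ are determined by
\begin{equation}\label{eq:structure}
a_X(u\ot1)=\id_X,\qquad a_X(m\ot1)=a_X(1\ot a_X),\qquad(1\ot a_Y)(\sigma_X\ot1)=a_{X\ot Y}.
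\end{equation}
They make $A$ a commutative algebra in $\Zat(\Cat)$. The map $\varepsilon:=a_I\colon A\to I$ is an algebra morphism in $\Cat$, and $a_X=(1\ot\varepsilon)\sigma_X$. A morphism $z\colon I\to A$ in $\Cat$ corresponds to the natural endomorphism $z_X:=a_X(z\ot1)$ of the identity functor.

The end can be computed on a projective generator $G$ \cite[Sec.~5.1]{KL}. That is,
\begin{equation}\label{eq:pi}
\pi:=(a_G\ot1)(1\ot\coev_G)\colon A\to G\ot G^*
\end{equation}
identifies $A$ with the intersection of the kernels of the maps $s\ot1-1\ot s^*$, $s\in\End(G)$. This is a finite limit, so it is preserved by $F$. Hence $F(A)$ has the universal property \eqref{eq:universal} with respect to $\Nat(V\ot F,W\ot F)$. With the half-braiding $F(\sigma)$, it is the value at $I$ of the right adjoint of the forgetful functor $\Zat(F)\to\Dat$:
\begin{equation}\label{eq:adjunction}
\Hom_{\Zat(F)}(V,F(A))\cong\Hom_\Dat(V,I),\qquad f\mapsto F(\varepsilon)f .
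\end{equation}
In particular $F(A)$ is relatively injective.

\begin{Definition}
A \emph{normalized cointegral} for $F$ is a morphism $\lambda\colon F(A)\to I$ in $\Zat(F)$ with $\lambda F(u)=\id_I$. For $F=\id_\Cat$ we speak of a normalized cointegral for $\Cat$. We denote by $K\in\Zat(F)$ the kernel of $F(u)^*\colon F(A)^*\to I$.
\end{Definition}

If $T\colon\Dat\to\Dat'$ is a further tensor functor, then $T(\lambda)$ is a normalized cointegral for $TF$.

\begin{Proposition}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item[(i)] $F$ has a normalized cointegral;
\item[(ii)] every object of $\Zat(F)$ is relatively projective;
\item[(iii)] the vanishing \eqref{eq:vanishing} holds;
\item[(iv)] $H^n_{DY}(F,I,K^{\ot n})=0$ for at least one $n>0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
If (i) holds, then $I$ is a direct summand of $F(A)$, and (ii) follows from Lemma~\ref{lem:ideal}. By \eqref{eq:relext}, (ii) implies (iii), which contains (iv).

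Assume (iv). Since $\varepsilon u=\id_I$, the sequences
\[
\xi_j\colon\quad0\to K^{\ot(j+1)}\to F(A)^*\ot K^{\ot j}\to K^{\ot j}\to0,\qquad j\geq0,
\]
are allowable, and their middle terms are relatively projective. Dimension shifting gives
\[
H^1_{DY}(F,K^{\ot(n-1)},K^{\ot n})\cong H^n_{DY}(F,I,K^{\ot n})=0,
\]
so $\xi_{n-1}$ splits. If $\xi_j$ splits and $j\geq1$, then $K^{\ot j}$ is relatively projective, hence relatively injective, and therefore $\xi_{j-1}$ splits. By descending induction $\xi_0$ splits, and dualizing gives (i).
\end{proof}

\section{Class functions and the Grothendieck algebra}\label{sec:CF}

In this section, $\Cat$ is a pivotal and unimodular finite tensor category, and $\Zat=\Zat(\Cat)$ carries the induced pivotal structure. The forgetful functor $\Zat\to\Cat$ is left out of the notation. The simple objects of $\Cat$ are $V_0=I,V_1,\dots$, with projective covers $P_0,P_1,\dots$, and $\Gr(\Cat)$ is the Grothendieck algebra over $k$. We fix an embedding of the algebraic numbers into $k$, so that Frobenius-Perron dimensions become elements of $k$.

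\subsection{The structure theorem}

The algebra of \emph{class functions} is $\CF(\Cat)=\End_\Zat(A)$. By \eqref{eq:adjunction}, an element $f$ is determined by $\varepsilon f\colon A\to I$. The \emph{character} $\ch(X)\in\CF(\Cat)$ of $X\in\Cat$ is defined by $\varepsilon\,\ch(X)=\ptr_X(a_X)$. We use four known facts.
\begin{enumerate}
\item[(F1)] The map $\ch\colon\Gr(\Cat)\to\CF(\Cat)$ is a well-defined injective algebra homomorphism \cite[Sec.~4]{Sh1}.
\item[(F2)] There is a morphism $\lambda\colon A\to I$ in $\Zat$ such that the pairing $\beta:=\lambda m$ is non-degenerate \cite[Thm.~6.1]{Sh2}. Thus $A$ is self-dual, and \eqref{eq:adjunction} gives $\Hom_\Zat(I,A)=ku$ and $\Hom_\Zat(A,I)=k\lambda$.
\item[(F3)] The category $\Zat$ is unimodular \cite[Prop.~4.4 \& 4.5]{ENO2}. It therefore has a non-degenerate right modified trace, see \cite{GKP} or \cite[Prop.~4.2]{GR}. This is a family of linear forms $t^\Zat_P\colon\End_\Zat(P)\to k$, for $P$ projective, with
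\[
t^\Zat_P(hg)=t^\Zat_{P'}(gh),\qquad t^\Zat_{P\ot W}=t^\Zat_P\circ\ptr_W ,
\]
such that the pairings $(h,g)\mapsto t^\Zat_P(hg)$ are non-degenerate.
\item[(F4)] The forgetful functor $\Zat\to\Cat$ is surjective and preserves projective objects \cite[Sec.~7.13 \& Thm.~6.1.16]{EGNO}. Hence every projective object of $\Cat$ is a retract in $\Cat$ of a projective object of $\Zat$.
\end{enumerate}

The map $\ch$ is bijective only if $\Cat$ is semisimple \cite{Sh1}. We show that it is always bijective modulo radicals.

\begin{Theorem}\label{thm:CF}
There is a left ideal $J\subset\CF(\Cat)$, contained in the Jacobson radical, such that
\[
\CF(\Cat)=\ch\bigl(\Gr(\Cat)\bigr)\oplus J .
\]
\end{Theorem}

The following consequence extends a theorem of Ostrik on spherical fusion categories \cite[Thm.~2.13]{O}.

\begin{Cor}
The isomorphism classes of indecomposable direct summands of $A\in\Zat(\Cat)$ are in bijection with those of simple $\Gr(\Cat)$-modules. The multiplicity of a summand is the dimension of the corresponding module.
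\end{Cor}
\begin{proof}
By Theorem~\ref{thm:CF}, the algebras $\Gr(\Cat)$ and $\End_\Zat(A)$ have the same maximal semisimple quotient. Now apply the Krull-Schmidt theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CF}}

The proof runs as follows. We construct a pairing $\langle f,M\rangle$ between class functions $f$ and projective objects $M\in\Cat$, and let $J$ be its kernel. For one particular projective object $Q$, the form $\langle ?,Q\rangle$ sends an idempotent to a fixed non-zero multiple of the Frobenius-Perron dimension of its image. So $J$ contains no non-zero idempotent. It then remains to show that $J$ is a left ideal and a complement to the characters.

We will often use that the half-braiding of $V\in\Zat$ is natural for all morphisms of $\Cat$. For $\phi\colon X\to I$ and $z\colon I\to X$ in $\Cat$ this gives
\begin{equation}\label{eq:slide}
(\phi\ot1)\rho^V_X=1\ot\phi,\qquad\rho^V_X(1\ot z)=z\ot1 .
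\end{equation}
Let $\gamma\colon I\to A\ot A$ be the copairing inverse to $\beta$. It is a morphism in $\Zat$, and
\begin{equation}\label{eq:frobenius}
(\beta\ot1)(1\ot\gamma)=\id_A=(1\ot\beta)(\gamma\ot1),\qquad(m\ot1)(1\ot\gamma)=(1\ot m)(\gamma\ot1).
\end{equation}
We put $\Lambda:=(1\ot\varepsilon)\gamma\in\Hom_\Cat(I,A)$. This is the integral of \cite{Sh1}, and $f\mapsto f\Lambda$ is a version of the Fourier transform studied there.

\begin{Lemma}\label{lem:symmetric}
For $g\colon V\ot A\to W\ot A$ we have $\ptr_A(g)=(1\ot\beta)(g\ot1)(1\ot\gamma)$.
\end{Lemma}
\begin{proof}
Take $(A,\beta,\gamma)$ as the dual of $A$. Then $\widetilde\ev_A=\beta(\nu\ot1)$ for a unique $\nu\in\End_\Zat(A)$, and we must show that $\nu=\id_A$. Commutativity gives $\beta=\beta c_{A,A}$, hence
\[
\ptr_A(c_{A,A})=(1\ot\beta)(c_{A,A}\ot1)(1\ot\gamma)\nu=(1\ot\beta)c_{A,A\ot A}(1\ot\gamma)\nu=(1\ot\beta)(\gamma\ot1)\nu=\nu .
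\]
By \eqref{eq:slide} and cyclicity of the partial trace in $\Cat$,
\[
\varepsilon\nu=\ptr_A\bigl((\varepsilon\ot1)c_{A,A}\bigr)=\ptr_A(1\ot\varepsilon)=\varepsilon .
\]
So $\nu=\id_A$ by \eqref{eq:adjunction}.
\end{proof}

For $V,W\in\Zat$ and $g\in\End_\Zat(W)$, consider the open Hopf link
\[
s_V(W,g):=\ptr_W\bigl((1\ot g)\,c_{W,V}\,c_{V,W}\bigr)\in\End_\Zat(V),\qquad s_V(W):=s_V(W,\id_W).
\]
It is natural in $V$. If $g$ is an idempotent with image $W'$, then $s_V(W,g)=s_V(W')$.

\begin{Lemma}\label{lem:Q}
There is a simple projective object $Q\in\Zat$ with $s_Q(W)=\FP(W)\,\id_Q$ for all $W\in\Zat$.
\end{Lemma}
\begin{proof}
By \eqref{eq:slide},
\[
\varepsilon\,s_A(W)=\ptr_W\bigl((\varepsilon\ot1)\rho^W_A\sigma_W\bigr)=\ptr_W\bigl((1\ot\varepsilon)\sigma_W\bigr)=\ptr_W(a_W),
\]
so $s_A(W)=\ch(W)$. The regular element $r=\sum_i\FP(V_i)[P_i]\in\Gr(\Cat)$ satisfies $[X]\,r=\FP(X)\,r$ for all $X$ \cite[Sec.~6.1]{EGNO}. It is non-zero, since its Frobenius-Perron dimension is $\FP(\Cat)\neq0$. By (F1), $\ch(r)\neq0$ and
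\[
s_A(W)\,\ch(r)=\FP(W)\,\ch(r).
\]
Let $Q$ be a simple subobject in $\Zat$ of the image of $\ch(r)$. Naturality gives $s_Q(W)=\FP(W)\,\id_Q$. If $W\neq0$ is projective, this invertible morphism factors through the projective object $Q\ot W\ot W^*$. Hence $Q$ is projective.
\end{proof}

Next we transfer the modified trace from $\Zat$ to $\Cat$. Let $V,W\in\Zat$. By \eqref{eq:adjunction} and duality, each $g\in\Hom_\Cat(V,W)$ has the form $(1\ot\varepsilon)\tilde g$ for a unique $\tilde g\in\Hom_\Zat(V,W\ot A)$. We define its \emph{average} by
\[
E(g):=(1\ot\lambda)\tilde g\in\Hom_\Zat(V,W).
\]

\begin{Lemma}\label{lem:trace}
There is a family of linear forms $t_M\colon\End_\Cat(M)\to k$, for $M\in\Cat$ projective, such that $t_P=t_P^\Zat\circ E$ for projective $P\in\Zat$, and
\[
t_M(hg)=t_{M'}(gh),\qquad t_{M\ot X}=t_M\circ\ptr_X
\]
for all $g\colon M\to M'$, $h\colon M'\to M$ and $X\in\Cat$.
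\end{Lemma}
\begin{proof}
Define $t_P:=t^\Zat_P\circ E$ for projective $P\in\Zat$. Let $g\colon P\to P'$ and $h\colon P'\to P$ be morphisms in $\Cat$ between two such objects. As $\varepsilon$ is multiplicative, $\widetilde{hg}=(1\ot m)(\tilde h\ot1)\tilde g$. Therefore $E(hg)=h'\tilde g$, where $h':=(1\ot\beta)(\tilde h\ot1)\colon P'\ot A\to P$. By \eqref{eq:frobenius} we have $(h'\ot1)(1\ot\gamma)=\tilde h$, so Lemma~\ref{lem:symmetric} gives
\[
\ptr_A(\tilde gh')=(1\ot\beta)(\tilde g\ot1)\tilde h=E(gh).
\]
It follows that
\[
t_P(hg)=t^\Zat_P(h'\tilde g)=t^\Zat_{P'\ot A}(\tilde gh')=t^\Zat_{P'}(E(gh))=t_{P'}(gh).
\]
For an arbitrary projective $M\in\Cat$, use (F4) to choose $i\colon M\to P$ and $p\colon P\to M$ with $pi=\id_M$, and put $t_M(g):=t_P(igp)$. By the cyclicity just proven, this does not depend on the choices and is again cyclic.

Now let $P,W\in\Zat$ with $P$ projective, and let $g\in\End_\Cat(P\ot W)$. The morphism $g':=(1\ot c_{W,A})\tilde g\colon P\ot W\to P\ot A\ot W$ lies in $\Zat$. By \eqref{eq:slide},
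\[
(1\ot\varepsilon\ot1)g'=g,\qquad(1\ot\lambda\ot1)g'=E(g).
\]
The first identity shows that $\ptr_W(g')$ is the lift of $\ptr_W(g)$, and then the second gives $E(\ptr_Wg)=\ptr_WE(g)$. Hence $t_{P\ot W}=t_P\circ\ptr_W$. Passing to retracts, we obtain $t_{M\ot X}=t_M\circ\ptr_X$ whenever both $M$ and $X$ are projective in $\Cat$.

For arbitrary $X$, the objects $P_0$ and $P_0\ot X$ are projective, so
\[
t_{M\ot P_0\ot X}=t_M\circ\ptr_{P_0}\circ\ptr_X=t_{M\ot P_0}\circ\ptr_X .
\]
Since $M$ is a retract of $M\ot P_0$, the identity follows for $M$.
\end{proof}

For $f\in\CF(\Cat)$ and projective $M\in\Cat$ we now define
\[
\langle f,M\rangle:=t_M\bigl((f\Lambda)_M\bigr),\qquad J:=\{f\mid\langle f,M\rangle=0\text{ for all projective }M\}.
\]
The pairing is linear in $f$. It is additive in $M$ and depends only on the isomorphism class of $M$. Since $f$ commutes with $\sigma$, we have for every $z\colon I\to A$ in $\Cat$
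\begin{equation}\label{eq:fz}
(fz)_M=(1\ot\varepsilon f)\,\sigma_M\,(z\ot1).
\end{equation}

\begin{Lemma}\label{lem:positive}
If $e\in\CF(\Cat)$ is a non-zero idempotent, then $\langle e,Q\rangle\neq0$.
\end{Lemma}
\begin{proof}
Let $f\in\CF(\Cat)$. By Lemma~\ref{lem:symmetric} and naturality of the braiding, $s_Q(A,f)=(1\ot\lambda)\tilde g$, where
\[
\tilde g:=(1\ot m)(c_{A,Q}\,c_{Q,A}\ot1)\bigl(1\ot(f\ot1)\gamma\bigr)\in\Hom_\Zat(Q,Q\ot A).
\]
Using $\varepsilon m=\varepsilon\ot\varepsilon$ and then \eqref{eq:slide}, we find
\[
(1\ot\varepsilon)\tilde g=(1\ot\varepsilon)\,\sigma_Q\,\rho^Q_A\,(1\ot f\Lambda)=a_Q(f\Lambda\ot1)=(f\Lambda)_Q .
\]
So $s_Q(A,f)=E\bigl((f\Lambda)_Q\bigr)$. Take $f=e$, with image $W\neq0$. By Lemma~\ref{lem:Q},
\[
\langle e,Q\rangle=t^\Zat_Q\bigl(s_Q(W)\bigr)=\FP(W)\,t^\Zat_Q(\id_Q).
\]
The first factor is non-zero because $k$ has characteristic zero. The second is non-zero because $\End_\Zat(Q)=k$ and $t^\Zat$ is non-degenerate.
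\end{proof}

\begin{Lemma}\label{lem:complement}
For every $X\in\Cat$, the algebra $A$ acts through $\varepsilon$ on the image of $\Lambda_X$. We have $\Lambda_{P_i}=0$ for $i\neq0$, and $\CF(\Cat)=\ch(\Gr(\Cat))\oplus J$ as vector spaces.
\end{Lemma}
\begin{proof}
Applying $1\ot\varepsilon$ to the last identity in \eqref{eq:frobenius} gives $m(1\ot\Lambda)=\Lambda\varepsilon$. Hence $a_X(1\ot\Lambda_X)=\varepsilon\ot\Lambda_X$, which is the first claim. If $\Lambda_{P_i}\neq0$, then $V_i$ is a quotient of its image, so $A$ acts on $V_i$ through $\varepsilon$. Then $\ch(V_i)$ is a multiple of $\ch(I)$, and $i=0$ by (F1).

It follows that $\langle\id_A,M\rangle=\kappa\dim_k\Hom_\Cat(M,I)$ for all projective $M$, where $\kappa:=\langle\id_A,P_0\rangle$. Lemma~\ref{lem:positive} for $e=\id_A$ shows that $\kappa\neq0$. By \eqref{eq:fz} and \eqref{eq:structure}, we have $(\ch(X)\Lambda)_M=\ptr_X(\Lambda_{M\ot X})$. So Lemma~\ref{lem:trace} yields
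\[
\langle\ch(X),M\rangle=\langle\id_A,M\ot X\rangle=\kappa\dim_k\Hom_\Cat(M,X^*).
\]
Thus the square matrix $\langle\ch(V_i),P_j\rangle$ is $\kappa$ times a permutation matrix, and the last claim follows.
\end{proof}

\begin{Lemma}\label{lem:leftideal}
The subspace $J$ is a left ideal of $\CF(\Cat)$.
\end{Lemma}
\begin{proof}
Let $z\colon I\to A$ satisfy $t_M(z_M)=0$ for all projective $M$, and let $f\in\CF(\Cat)$. It suffices to show that $fz$ has the same property. Fix a projective $M$.

We first decompose the functor $M\ot?$, compare \cite[Sec.~2]{Sh3}. The functor $(Y,X)\mapsto\Hom(M^*,Y\ot X)$ is exact in each variable, so it is represented by a projective object of $\Cat\boxtimes\Cat$. It is therefore a finite direct sum of functors $\Hom(P_j,Y)\ot_k\Hom(P_i,X)$. We have
\[
\Hom(T,M\ot Y)\cong\Hom(M^*,Y\ot T^*),\qquad\Hom(P_i,T^*)\cong\Hom(T,{}^*P_i).
\]
By the Yoneda lemma, there are projective objects $M_j$ and an isomorphism, natural in $Y$,
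\begin{equation}\label{eq:decomposition}
M\ot Y\cong\bigoplus_jM_j\ot_k\Hom(P_j,Y).
\end{equation}

Put $G=\bigoplus_iP_i$ and $S=\End(G)$. The algebra $S$ is basic and self-injective, hence Frobenius. Choose a Frobenius form $\theta$ and dual bases $x_\alpha,y_\alpha$, so that for all $s\in S$
\[
\sum_\alpha x_\alpha\theta(y_\alpha s)=s,\qquad\sum_\alpha sx_\alpha\ot_k y_\alpha=\sum_\alpha x_\alpha\ot_k y_\alpha s .
\]
Each left $S$-module $T_j:=\Hom(P_j,G)$ has a linear endomorphism $b_j$ with $\sum_\alpha x_\alpha b_jy_\alpha=\id_{T_j}$ (Higman's criterion). Indeed, for the module $S$ one takes $s\mapsto\theta(s)1_S$, and $T_j$ is a direct summand of $S$. Under \eqref{eq:decomposition} for $Y=G$, the morphism $1\ot s$ acts only on the factors $T_j$, while $z_{M\ot G}$ becomes $\bigoplus_jz_{M_j}\ot\id_{T_j}$. So the endomorphism $b:=\bigoplus_jz_{M_j}\ot b_j$ of $M\ot G$ satisfies
\begin{equation}\label{eq:higman}
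\sum_\alpha(1\ot x_\alpha)\,b\,(1\ot y_\alpha)=z_{M\ot G}.
\end{equation}

The endomorphism $\sum_\alpha x_\alpha\ot y_\alpha^*$ of $G\ot G^*$ equalizes $s\ot1$ and $1\ot s^*$ for all $s\in S$. By \eqref{eq:pi}, it equals $\pi N$ for some $N\colon G\ot G^*\to A$. For $g\in\End(M\ot G)$ write $g^\flat:=(g\ot1)(1\ot\coev_G)$. Then \eqref{eq:higman} and \eqref{eq:structure} give
\[
(1\ot\pi N)\,b^\flat=(z_{M\ot G})^\flat=(1\ot\pi)\,\sigma_M\,(z\ot1).
\]
Since $1\ot\pi$ is a monomorphism, $\sigma_M(z\ot1)=(1\ot N)b^\flat$. By duality, $\varepsilon fN=\widetilde\ev_G(w\ot1)$ for some $w\in S$. Now \eqref{eq:fz} becomes $(fz)_M=\ptr_G\bigl((1\ot w)b\bigr)$, and therefore
\[
t_M\bigl((fz)_M\bigr)=t_{M\ot G}\bigl((1\ot w)b\bigr)=\sum_jt_{M_j}(z_{M_j})\,\mathrm{Tr}_{T_j}(wb_j)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CF}]
By Lemmas~\ref{lem:complement} and~\ref{lem:leftideal}, $J$ is a left ideal complementary to the characters. By Lemma~\ref{lem:positive}, it contains no non-zero idempotent. In a finite-dimensional algebra, such a left ideal lies in the radical.
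\end{proof}

\section{The converse of Ocneanu rigidity}\label{sec:converse}

In this section we prove the main theorem. We begin with the identity functor of a category with simple unit, then pass to arbitrary tensor functors, and finally to module categories.

\subsection{A Larson-Radford theorem}\label{ssec:LR}

\begin{Theorem}\label{thm:LR}
A finite tensor category with a normalized cointegral is semisimple.
\end{Theorem}

\begin{proof}
Let $\lambda$ be a normalized cointegral for $\Cat$. Since $\Hom_{\Zat(\Cat)}(A,I)\neq0$, the category $\Cat$ is unimodular \cite[Thm.~4.10]{Sh2}.

\emph{The pivotal case.} If $\Cat$ is pivotal, Section~\ref{sec:CF} applies, and we may use $\lambda$ in (F2). The element $e=u\lambda\in\CF(\Cat)$ is idempotent. It is central, because $fu\in ku$ and $\lambda f\in k\lambda$ imply $fe=(\lambda fu)\,e=ef$ for all $f\in\CF(\Cat)$. By Theorem~\ref{thm:CF}, there are $x\in\Gr(\Cat)$ and a nilpotent $y$ with $\ch(x)=e+y$. As $e$ and $y$ commute, this is the Jordan decomposition of $\ch(x)$. So $e$ is a polynomial in $\ch(x)$, and hence lies in the image of $\ch$. Composing with $\varepsilon$, we get
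\[
\lambda=\sum_ic_i\,\ptr_{V_i}(a_{V_i})\qquad\text{for some }c_i\in k .
\]
By \eqref{eq:frobenius}, $\lambda\Lambda=\varepsilon(\beta\ot1)(u\ot\gamma)=\varepsilon u=1$. Thus $\Lambda_{V_i}\neq0$ for some $i$, and Lemma~\ref{lem:complement} forces $i=0$.

What remains is Shimizu's Maschke theorem \cite[Prop.~5.6]{Sh1}, for which we have a short argument at hand. Since $\Lambda_I\neq0$, the endomorphism $\Lambda_{P_0}$ is not nilpotent, so it is invertible. By Lemma~\ref{lem:complement}, $A$ acts on $P_0$ through $\varepsilon$, and so $\ch(P_0)=\dim(P_0)\,\ch(I)$ with $\dim(P_0)=\widetilde\ev_{P_0}\coev_{P_0}$. As $[P_0]\neq0$ in $\Gr(\Cat)$, (F1) gives $\dim(P_0)\neq0$. Hence $I$ is a direct summand of $P_0\ot P_0^*$. So $I$ is projective, and $\Cat$ is semisimple.

\emph{The general case.} We use the pivotal extension known from fusion categories \cite{ENO}. By unimodularity, there is an isomorphism of tensor functors $\delta\colon\id_\Cat\to(?)^{****}$ \cite[Thm.~3.3]{ENO2}. Being monoidal, it satisfies $\delta_{X^*}=(\delta_X^{-1})^*$, and so $\delta_{X^{**}}=\delta_X^{**}$. Therefore the double dual generates an action of $\mathbb Z_2$ on $\Cat$. The equivariantization $\widetilde\Cat$ is a finite tensor category. Its objects are pairs $(X,p)$ with $p\colon X\to X^{**}$ and $p^{**}p=\delta_X$, and the maps $p$ form a pivotal structure.

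The forgetful functor $\widetilde\Cat\to\Cat$ has the exact two-sided adjoint $\Ind(Y)=Y\oplus Y^{**}$. Let $\mathrm{in}\colon Y\to\Ind(Y)$ and $\mathrm{pr}\colon\Ind(Y)\to Y$ be the evident natural maps in $\Cat$. For $(X,p)\in\widetilde\Cat$, the map $\id\oplus(p\ot1)$ is an isomorphism $X\ot\Ind(Y)\to\Ind(X\ot Y)$ in $\widetilde\Cat$, compatible with $\mathrm{in}$ and $\mathrm{pr}$.

Let $(\tilde A,\tilde a,\tilde u,\tilde\sigma)$ be the adjoint algebra of $\widetilde\Cat$. By \eqref{eq:universal}, there is a morphism $j\colon\tilde A\to A$ in $\Cat$ with
\[
a_Y(j\ot1)=\mathrm{pr}\circ\tilde a_{\Ind(Y)}\circ(1\ot\mathrm{in}).
\]
Clearly $j\tilde u=u$. For $X\in\widetilde\Cat$ we have $(1\ot j)\tilde\sigma_X=\sigma_X(j\ot1)$. Indeed, under \eqref{eq:universal} the two sides correspond to the compressions to $X\ot Y$ of $\tilde a_{X\ot\Ind(Y)}$ and of $\tilde a_{\Ind(X\ot Y)}$, and these agree by naturality of $\tilde a$. So $\mu:=\lambda j$ satisfies
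\begin{equation}\label{eq:coint}
\mu\tilde u=\id_I,\qquad(1\ot\mu)\tilde\sigma_X=\mu\ot1\qquad\text{for all }X\in\widetilde\Cat .
\end{equation}
The group $\mathbb Z_2$ acts on the $\Cat$-morphisms between objects of $\widetilde\Cat$. This action respects composition and tensor products, and its fixed points are the morphisms of $\widetilde\Cat$. Hence the average of $\mu$ over $\mathbb Z_2$ lies in $\widetilde\Cat$ and still satisfies \eqref{eq:coint}. It is a normalized cointegral, so $\widetilde\Cat$ is semisimple by the pivotal case. The forgetful functor has an exact right adjoint and so preserves projective objects. Thus $I$ is projective in $\Cat$.
\end{proof}

\subsection{Tensor functors}

The \emph{image} of a tensor functor $F\colon\Cat\to\Dat$ is the full subcategory of subquotients of the objects $FX$. It is a finite multitensor category \cite[Sec.~6.3]{EGNO}.

\begin{Lemma}\label{lem:image}
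If $F$ has a normalized cointegral, then so does its image.
\end{Lemma}
\begin{proof}
Let $\lambda$ be the cointegral, and let $(A',a',u',\sigma')$ be the adjoint algebra of the image. The universal property of $F(A)$ gives $j\colon A'\to F(A)$ with $F(a_X)(j\ot1)=a'_{FX}$. Then $ju'=F(u)$, and \eqref{eq:structure} gives $(1\ot j)\sigma'_{FX}=F(\sigma_X)(j\ot1)$. So $\mu:=\lambda j$ satisfies $\mu u'=\id_I$, and $(1\ot\mu)\sigma'_Y=\mu\ot1$ for $Y=FX$. Both sides of the last identity are natural transformations between exact functors of $Y$. It therefore passes to subquotients.
\end{proof}

\begin{Lemma}\label{lem:corner}
A finite multitensor category $\Eat$ with a normalized cointegral has a faithful semisimple finite module category.
\end{Lemma}
\begin{proof}
Treating direct summands separately, we may assume that $\Eat$ is indecomposable. Then $\End_{\Zat(\Eat)}(I)=k$. Let $A$ be its adjoint algebra, $\lambda$ the cointegral, and $I=\bigoplus_iI_i$ the decomposition into simple objects. The projections of $Y\in\Eat$ onto $Y\ot I_i$ define morphisms $u_i\colon I\to A$ with sum $u$. They lie in $\Zat(\Eat)$ by \eqref{eq:structure}. Choose $i$ such that the scalar $\lambda u_i$ is non-zero.

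Write $Y_{ii}=I_i\ot Y\ot I_i$, and let $(A',a',u')$ be the adjoint algebra of the finite tensor category $\Eat_{ii}$. Letting $A'$ act by $a'$ on $Y_{ii}$ and by zero on the other components of $Y$ defines a morphism $j\colon A'\to A$. For $X\in\Eat_{ii}$ we have $(X\ot Y)_{ii}=X\ot Y_{ii}$, so $j$ commutes with the half-braidings against $X$. Moreover $ju'$ is the restriction of $u_i$ to $I_i$. Hence $\lambda j/(\lambda u_i)$ is a normalized cointegral for $\Eat_{ii}$.

By Theorem~\ref{thm:LR}, the object $I_i$ is projective. Then every object of the left module category $\Eat\ot I_i$ is projective, so this category is semisimple. It is faithful because $\Eat$ is indecomposable.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $F\colon\Cat\to\Dat$ be an exact faithful tensor functor between finite multitensor categories over an algebraically closed field of characteristic zero. The following are equivalent:
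\begin{enumerate}
\item[(a)] $\Cat$ is semisimple;
\item[(b)] $H^n_{DY}(F,V,W)=0$ for all $n>0$ and all $V,W\in\Zat(F)$;
\item[(c)] $H^n_{DY}(F,I,K^{\ot n})=0$ for at least one $n>0$;
\item[(d)] $F$ has a normalized cointegral.
\end{enumerate}
\end{Theorem}
\begin{proof}
Conditions (b), (c) and (d) are equivalent by Proposition~\ref{prop:criterion}.

That (a) implies (d) is the known direction, see \cite[Lem.~3.17]{GHS} and \cite[Sec.~3.3.2]{FGSW}. If $\Cat$ is semisimple, so is $\Zat(\Cat)$ \cite[Thm.~2.15]{ENO}. Then $u$ has a retraction $\lambda$ in $\Zat(\Cat)$, and $F(\lambda)$ is a normalized cointegral.

Assume (d). We may replace $\Dat$ by the image of $F$. By Lemmas~\ref{lem:image} and~\ref{lem:corner}, $\Dat$ has a faithful semisimple finite module category $\Mat$. The composite
\[
F'\colon\Cat\to\Dat\to\End(\Mat)
\]
is a tensor functor with a normalized cointegral. Its centralizer $\Zat(F')$ is the dual category $\Cat^*_\Mat$ of $\Cat$-module endofunctors of $\Mat$. Since $\End(\Mat)$ is semisimple, every short exact sequence in $\Zat(F')$ is allowable. By Proposition~\ref{prop:criterion}\,(ii), every such sequence splits. So $\Cat^*_\Mat$ is a multifusion category.

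In characteristic zero, the dual of a multifusion category with respect to a semisimple module category is semisimple \cite[Thm.~2.18]{ENO}. Since $\Mat$ is an exact and faithful $\Cat$-module category, we have $(\Cat^*_\Mat)^*_\Mat\simeq\Cat$ \cite[Thm.~7.12.11]{EGNO}. This proves (a).
\end{proof}

\subsection{Module categories}

Let $\Mat$ be a finite $\Cat$-module category with right exact action. The group $H^n_{\mathrm{mix}}(\Mat)$ of \cite{FGSW} is the DY cohomology, with trivial coefficients, of the monoidal functor $\Cat\to\End(\Mat)$. For $n=2$ it classifies the infinitesimal deformations of the mixed associator of $\Mat$. If $\Mat$ is the category of right modules over an algebra $B$ in $\Cat$, then
\begin{equation}\label{eq:mix}
H^n_{\mathrm{mix}}(\Mat)\cong H^n_{DY}(\Cat,I,Z(B)),
\end{equation}
where $Z(B)\in\Zat(\Cat)$ is the full center of $B$. This is \cite[Thm.~3]{FGSW}, together with the identification there of the adjoint algebra of $\Mat$ with $Z(B)$. Every such $\Mat$ comes from an algebra. The full center \cite{Da2} represents the functor that sends $V\in\Zat(\Cat)$ to the space of morphisms $f\colon V\to B$ in $\Cat$ with
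\begin{equation}\label{eq:central}
m_B(f\ot1)=m_B(1\ot f)\rho^V_B .
\end{equation}

\begin{Cor}\label{cor:modules}
Fix $n>0$. A finite multitensor category $\Cat$ is semisimple if and only if $H^n_{\mathrm{mix}}(\Mat)=0$ for every finite $\Cat$-module category $\Mat$.
\end{Cor}
\begin{proof}
If $\Cat$ is semisimple, the groups \eqref{eq:mix} vanish by Theorem~\ref{thm:main}. Otherwise $Y=K^{\ot n}\in\Zat(\Cat)$ satisfies $H^n_{DY}(\Cat,I,Y)\neq0$. It suffices to find an algebra $B$ such that $Y$ is a direct summand of $Z(B)$.

Let $G$ be a projective generator of $\Cat$, and put
\[
B=I\oplus Y\oplus G\oplus(G\ot Y),
\]
with the summands in degrees $(0,0),(1,0),(0,1),(1,1)$. The first summand is the unit. Among the other three, the only non-zero products are $\id\colon G\ot Y\to G\ot Y$ and $\rho^Y_G\colon Y\ot G\to G\ot Y$. All triple products of these summands vanish, so $B$ is an associative $\mathbb Z^2$-graded algebra.

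Because of the grading, \eqref{eq:central} splits into independent conditions on the four components of $f$. For the component $f_Y\colon V\to Y$, the only condition is
\[
\rho^Y_G(f_Y\ot1)=(1\ot f_Y)\rho^V_G .
\]
As $G$ is a generator, this says that $f_Y$ is a morphism in $\Zat(\Cat)$. So $\Hom_{\Zat(\Cat)}(?,Y)$ is a direct summand of $\Hom_{\Zat(\Cat)}(?,Z(B))$, and the Yoneda lemma finishes the proof.
\end{proof}

\section{Examples: the role of the hypotheses}\label{sec:examples}

\subsection{Positive characteristic}\label{ssec:charp}

Let $k$ have characteristic $p$, and let $\Cat$ be the category of representations of a finite group $\Gamma$ of order divisible by $p$. Then $A=k\Gamma$, with the conjugation action and the tautological $\Gamma$-grading. The coefficient of the identity element is a normalized cointegral. Section~\ref{sec:DY} does not depend on the characteristic, so \eqref{eq:vanishing} holds for every tensor functor out of the non-semisimple category $\Cat$.

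\begin{Remark}
Theorem~\ref{thm:LR} can fail only for small primes. It holds if $p>(2\,\FP(\Cat))^d$, where $d$ is the degree of the number field generated by the Frobenius-Perron dimensions of objects of $\Cat$. To see this, map the ring of integers of that field to $k$. The results quoted in Sections~\ref{sec:CF} and~\ref{ssec:LR}, including \cite[Prop.~5.6]{Sh1}, hold in any characteristic, and $p$ is odd. So it remains to check Lemmas~\ref{lem:Q} and~\ref{lem:positive} for $\widetilde\Cat$.

Let $W\neq0$ be a direct summand of $\tilde A$. All conjugates of the algebraic integer $\FP(W)$ have absolute value at most $\FP(\tilde A)=\FP(\widetilde\Cat)=2\,\FP(\Cat)$. Its norm is therefore prime to $p$, and $\FP(W)\neq0$ in $k$. In particular $\FP(\widetilde\Cat)$ and $\FP(\Zat(\widetilde\Cat))=\FP(\widetilde\Cat)^2$ are non-zero in $k$. Hence $r\neq0$, and some projective object of the center has non-zero Frobenius-Perron dimension in $k$. This is all that the two proofs use.
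\end{Remark}

\subsection{The Hopf algebras $\Lambda k\rtimes k[\mathbb Z_{2\ell}]$}

We return to characteristic zero. Let $\ell\geq1$, and let $\zeta$ be a primitive $2\ell$-th root of unity. The generalized Taft algebra $H_\ell$ is generated by a group-like element $g$ and an element $x$, with
\[
g^{2\ell}=1,\qquad gx=\zeta xg,\qquad x^2=0,\qquad\Delta(x)=x\ot1+g^\ell\ot x .
\]
It is not semisimple. For $\ell=1$ it is Sweedler's algebra, and the next statement is then a case of \cite[Thm.~5.1]{GHS}.

\begin{Proposition}\label{prop:example}
The space $H^n_{DY}(H_\ell\mathrm{-mod})$ is one-dimensional if $2\ell$ divides $n$, and zero otherwise.
\end{Proposition}
\begin{proof}
Identify the center with the category of Yetter-Drinfeld modules. Then $A=H_\ell$, with the adjoint action $\triangleright$ and the coaction $\Delta$. We have $x\triangleright g^j=(1-\zeta^j)xg^j$ and $x\triangleright xg^j=0$. So $A$ is the direct sum of the Yetter-Drinfeld submodules $A_j=\mathrm{Span}(g^j,xg^j)$, and $A_0$ is relatively projective.

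The quotient $\chi=A_0/k1$ is an invertible object of order $2\ell$, on which $g$ acts by $\zeta$. The sequence $0\to I\to A_0\to\chi\to0$ is allowable, because $kx$ is an $H_\ell$-submodule. Dualizing it and splicing its tensor products with powers of $\chi^{-1}$, we obtain a relatively projective resolution of $I$ with $n$-th term $A_0^*\ot\chi^{-n}$. By \eqref{eq:adjunction},
\[
\Hom_{\Zat}(A_0^*\ot\chi^{-n},I)\cong\Hom_{\Zat}(\chi^{-n},A_0)\subset\Hom_\Zat(\chi^{-n},A)\cong\Hom_{H_\ell}(\chi^{-n},I).
\]
This space is zero unless $2\ell$ divides $n$, in which case it is spanned by $u$. All differentials therefore vanish, and the claim follows from \eqref{eq:relext}.
\end{proof}

\begin{Remark}
By Proposition~\ref{prop:example}, the coefficient $K^{\ot n}$ in Theorem~\ref{thm:main}\,(c) cannot be replaced by $I$, for any $n$. Even the vanishing of $H^n_{DY}(\Cat)$ for all $0<n\leq n_0$ does not imply semisimplicity, however large $n_0$ is. The statement that remains possible is that a finite tensor category in characteristic zero with $H^n_{DY}(\Cat)=0$ for \emph{all} $n>0$ is semisimple. We have neither a proof of this nor a counterexample.
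\end{Remark}

\begin{thebibliography}{FGSW}

\bibitem[CW]{CW} M.~Cohen, S.~Westreich, \emph{Characters and a Verlinde-type formula for symmetric Hopf algebras}, J. Algebra 320 (2008).

\bibitem[CY]{CY} L.~Crane, D.~Yetter, \emph{Deformations of (bi)tensor categories}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 39 (1998).

\bibitem[Da1]{Da} A.~Davydov, \emph{Twisting of monoidal structures}, arXiv:q-alg/9703001.

\bibitem[Da2]{Da2} A.~Davydov, \emph{Centre of an algebra}, Adv. Math. 225 (2010).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[ENO1]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{An analogue of Radford's $S^4$ formula for finite tensor categories}, Int. Math. Res. Not. (2004), arXiv:math/0404504.

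\bibitem[FGS]{FGS} M.~Faitg, A.\,M.~Gainutdinov, C.~Schweigert, \emph{Davydov-Yetter cohomology and relative homological algebra}, Selecta Math. 30 (2024), arXiv:2202.12287.

\bibitem[FGSW]{FGSW} M.~Faitg, A.\,M.~Gainutdinov, C.~Schweigert, J.-O.~Willprecht, \emph{Deformations of mixed associators in module categories}, arXiv:2604.00837.

\bibitem[GHS]{GHS} A.\,M.~Gainutdinov, J.~Haferkamp, C.~Schweigert, \emph{Davydov-Yetter cohomology, comonads and Ocneanu rigidity}, arXiv:1910.06094.

\bibitem[GKP]{GKP} N.~Geer, J.~Kujawa, B.~Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, arXiv:1809.00499.

\bibitem[GR]{GR} A.\,M.~Gainutdinov, I.~Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. 156 (2020), arXiv:1703.00150.

\bibitem[KL]{KL} T.~Kerler, V.~Lyubashenko, \emph{Non-semisimple topological quantum field theories for 3-manifolds with corners}, Lecture Notes in Math. 1765, Springer, 2001.

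\bibitem[LR]{LR} R.~Larson, D.~Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple}, J. Algebra 117 (1988).

\bibitem[O]{O} V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. 15 (2015), arXiv:1309.4822.

\bibitem[Sh1]{Sh1} K.~Shimizu, \emph{The monoidal center and the character algebra}, J. Pure Appl. Algebra 221 (2017), arXiv:1504.01178.

\bibitem[Sh2]{Sh2} K.~Shimizu, \emph{On unimodular finite tensor categories}, Int. Math. Res. Not. (2017), arXiv:1402.3482.

\bibitem[Sh3]{Sh3} K.~Shimizu, \emph{Integrals for finite tensor categories}, Algebr. Represent. Theory 22 (2019), arXiv:1702.02425.

\bibitem[Y]{Y} D.~Yetter, \emph{Braided deformations of monoidal categories and Vassiliev invariants}, Contemp. Math. 230 (1998).

\end{thebibliography}

\end{document}
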